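\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\Si}{\Sigma}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\pstar}{{p^\star}}
\newcommand{\psharp}{{p^\#}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Sobolev--Escobar bridge in nonpositive curvature]{The Sobolev--Escobar bridge\\ in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

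\begin{abstract}
The sharp Sobolev and Escobar inequalities belong to a one-parameter family of trace-Sobolev inequalities on the half-space, determined by Carlen and Loss for $p=2$ and by Maggi and Neumayer for $1<p<n$. We prove that, for $2\le p<n$, the whole family holds with unchanged constants outside any smooth convex set in any Cartan--Hadamard manifold. It also holds on any minimal submanifold, of any codimension, that meets such a set orthogonally from outside. In this range of exponents, this gives the trace counterpart of Aubin's conjecture on the Sobolev constant of Cartan--Hadamard manifolds. No isoperimetric inequality is used. A second variation argument, carried out in an auxiliary CAT(0) space, yields a family of logarithmic trace-Sobolev inequalities, and the result follows by superposition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A variational problem outside convex sets}
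This paper concerns the stability under nonpositive curvature of the sharp {\it Sobolev inequality} \cite{Aub,Tal}
\begin{equation}\label{sobolev}
\|\n u\|_{L^p(\R^n)}\ge S\,\|u\|_{L^\pstar(\R^n)}\,,\qquad \pstar=\frac{np}{n-p}\,,
\end{equation}
and of the sharp {\it Escobar inequality} \cite{Esc,Bec,Naz} on $H=\{x_1>0\}\subset\R^n$,
\begin{equation}\label{escobar}
\|\n u\|_{L^p(H)}\ge E\,\|u\|_{L^\psharp(\pa H)}\,,\qquad \psharp=\frac{(n-1)p}{n-p}\,.
\end{equation}
Here $1<p<n$, and $p'=p/(p-1)$ will denote the conjugate exponent. On an $n$-dimensional Riemannian manifold with boundary $\Si$, all inequalities between these three norms are encoded in the function
\begin{equation}\label{phi}
\Phi_\Si(T)=\inf\Big\{\|\n u\|_{L^p(\Si)}:\|u\|_{L^\pstar(\Si)}=1\,,\ \|u\|_{L^\psharp(\pa\Si)}=T\Big\}\,,\qquad T\ge0\,.
\end{equation}
The infimum is over the space $\Lip_c(\Si)$ of compactly supported Lipschitz functions, which need not vanish on $\pa\Si$. For the closed half-space we write $\Phi$, and we have
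\begin{equation}\label{flat bounds}
\Phi(0)=S\,,\qquad \Phi(T)\ge E\,T\,,\qquad \Phi(T)\ge 2^{-1/n}S\,.
\end{equation}

The function $\Phi$ was determined by Carlen and Loss \cite{CL} for $p=2$, and by Maggi and Neumayer \cite{MN} in general. To state their result, set
\[
H_t=\{z\in\R^n:z_1>t\}\,,\qquad U_\s(z)=(\s+|z|^{p'})^{-(n-p)/p}\,,
\]
and call a pair $(\s,t)$ {\it admissible} if
\[
\s=1,\ t\in\R\,,\qquad\mbox{or}\qquad \s=0,\ t>0\,,\qquad\mbox{or}\qquad\s=-1,\ t>1\,.
\]
These are the Sobolev, Escobar and beyond-Escobar families. By \cite[Theorem 1.1]{MN}, for every $T>0$ there is an admissible pair such that
\begin{equation}\label{MN}
T=\frac{\|U_\s\|_{L^\psharp(\pa H_t)}}{\|U_\s\|_{L^\pstar(H_t)}}\,,\qquad
\Phi(T)=\frac{\|\n U_\s\|_{L^p(H_t)}}{\|U_\s\|_{L^\pstar(H_t)}}\,.
\end{equation}

We shall compute $\Phi_\Si$ in the following setting. Let $M$ be a Cartan--Hadamard manifold, that is, a complete simply connected Riemannian manifold of nonpositive sectional curvature. Let $K\subset M$ be a closed convex domain with smooth boundary, possibly empty. A {\it free boundary submanifold outside $K$} is a smooth $n$-manifold $\Si$, $n\ge2$, with possibly empty boundary, immersed in $M$ in such a way that:

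\medskip

\noindent (a) the interior of $\Si$ lies in $M\setminus K$, and $\pa\Si$ lies in $\pa K$;

\noindent (b) along $\pa\Si$, the inner unit conormal of $\Si$ equals the outer unit normal of $K$.

\medskip

\noindent We give $\Si$ the induced metric and denote by $\HH$ the trace of its second fundamental form. No completeness, embeddedness or orientability is assumed. Codimension zero is allowed, so the basic example with $\HH=0$ is the closure of $M\setminus K$.

\subsection{What is known about $\Phi_\Si(T)$}
Concentration at a boundary point gives $\Phi_\Si\le\Phi$; see \cite[Corollary 1.3]{MN} for Euclidean domains. The reverse inequality is a global property. It fails on bounded smooth domains, for which we refer to \cite{MV,MNT}.

For $\Si=M$ and $T=0$, the reverse inequality is Aubin's conjecture \cite{Aub}. By rearrangement it follows from the Cartan--Hadamard isoperimetric conjecture, for which a proof in all dimensions was recently given in \cite{OAI}; see also \cite{ADNR}. On minimal submanifolds of Euclidean space, the sharp isoperimetric inequality was proved by Brendle \cite{Bre1} in codimension at most two. It was extended to codimension at most four in \cite{HX}, to the same codimensions in hyperbolic space in \cite{IRV}, and to surfaces of any codimension in \cite{LWZ}. For $L^p$-Sobolev inequalities on Euclidean minimal submanifolds, see \cite{BKM,XZ}. A sharp $L^2$-Michael--Simon inequality in space forms, valid in every codimension, is due to Case and Mengesha \cite{CM}.

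When $T>0$, the level sets of the functions in \eqref{MN} are spherical caps, whose contact angle in general changes from one level to the next. A rearrangement proof would therefore call for sharp capillary isoperimetric inequalities. For a right angle, these were obtained in \cite{CGR} outside Euclidean convex sets, in \cite{CR} in Cartan--Hadamard $3$-manifolds, and in \cite{LWW} on Euclidean minimal submanifolds of codimension at most two. For general angles they are known outside Euclidean convex sets \cite{FJMP,AJM}, and related Sobolev inequalities appear in \cite{W}. We are not aware of an earlier proof of \eqref{escobar} outside convex sets in Cartan--Hadamard manifolds, even for $p=2$.

\subsection{Main results}
For $p\ge2$, the function $\Phi_\Si$ turns out not to depend on $M$, $K$ or $\Si$.

\begin{theorem}[The bridge in nonpositive curvature]\label{thm main}
Let $2\le p<n$, and let $\Si$ be an $n$-dimensional free boundary minimal submanifold outside a convex set $K$ in a Cartan--Hadamard manifold. Then
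\[
\Phi_\Si(T)\ge\Phi(T)\qquad\forall T\ge0\,.
\]
If $\pa\Si\ne\emptyset$, then $\Phi_\Si(T)=\Phi(T)$ for every $T\ge0$.
\end{theorem}

Together with \eqref{flat bounds}, this gives the following.

\begin{corollary}[Escobar and Sobolev inequalities]\label{cor}
Under the same assumptions, every $u\in\Lip_c(\Si)$ satisfies
\[
\|\n u\|_{L^p(\Si)}\ge E\,\|u\|_{L^\psharp(\pa\Si)}\,,\qquad \|\n u\|_{L^p(\Si)}\ge 2^{-1/n}S\,\|u\|_{L^\pstar(\Si)}\,.
\]
If $u=0$ on $\pa\Si$, in particular if $K=\emptyset$, then $\|\n u\|_{L^p(\Si)}\ge S\,\|u\|_{L^\pstar(\Si)}$.
\end{corollary}

The geometry enters the proof of the lower bound only through a family of logarithmic inequalities. Let $\PP$ be the set of probability densities $\rho=w^2$ on $\Si$, where $w\in H^1(\Si)$ has compact support. For $\rho\in\PP$ define
\[
\Ent(\rho)=\int_\Si\rho\log\rho\,,\qquad b(\rho)=\int_{\pa\Si}\rho\,,\qquad I(\rho)=\int_\Si 4|\n w|^2+|\HH|^2w^2\,.
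\]

\begin{theorem}[Logarithmic trace-Sobolev inequalities]\label{thm log}
Let $\Si$ be any $n$-dimensional free boundary submanifold outside $K$. Then, for all $\rho\in\PP$, $t\in\R$ and $\lambda>0$,
\begin{equation}\label{log}
\Ent(\rho)+n+\log\int_{H_t}e^{-\lambda|z|^2/2}\,dz+t\,b(\rho)\le\frac{I(\rho)}{2\lambda}\,.
\end{equation}
\end{theorem}

On $H_t$, equality holds for the normalized restriction of $e^{-\lambda|z|^2/2}$. For submanifolds of Euclidean space without boundary, the limit $t\to-\infty$ is Brendle's sharp form \cite{Bre2} of Ecker's inequality \cite{Eck}.

\subsection{The special case $p=2$}
In this case minimality can be traded for a mean curvature term. The result is a trace inequality of Michael--Simon type with the constants of Carlen and Loss.

\begin{theorem}\label{thm p2}
Let $p=2$, $n\ge3$, and let $\Si$ be any $n$-dimensional free boundary submanifold outside $K$. If $u\in\Lip_c(\Si)$, $\|u\|_{L^{2^\star}(\Si)}=1$ and $\|u\|_{L^{2^\#}(\pa\Si)}=T$, then
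\[
\int_\Si|\n u|^2+\frac{n-2}{4(n-1)}\int_\Si|\HH|^2u^2\ge\Phi(T)^2\,.
\]
\end{theorem}

We do not claim that the coefficient of $|\HH|^2$ is optimal. Round spheres suggest the value $(n-2)/4n$.

\subsection{The case $p<2$}
Our argument does not reach the range $1<p<2$. The restriction arises at one point, where $e^{-|z|^{p'}}$ is written as a superposition of Gaussians; this is possible exactly when $p'\le2$. We also leave aside the classification of those $\Si$ for which \eqref{phi} has a minimizer in the natural completion of $\Lip_c(\Si)$.

\subsection{Organization of the paper}
Section \ref{sec second} contains the proof of Theorem \ref{thm log}. Theorems \ref{thm main} and \ref{thm p2} are deduced from it in Section \ref{sec phi}. A localization lemma is proved in Appendix \ref{app}.

\section{Second variation argument}\label{sec second}
The proofs of \eqref{MN} rely on conformal symmetry \cite{CL} or on the mass transportation method of \cite{CNV}, and neither is available here. We start instead from the idea of Frank and Lieb \cite{FL} of testing the second variation at a minimizer with coordinate functions, after fixing a center of mass. Arguments of this type appear in the recent work on $L^2$-Michael--Simon inequalities \cite{CM,OAI,ADNR}. We apply the idea to an entropy functional with a scale parameter, of the kind used by Perelman \cite{Per}.

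The boundary creates two difficulties. First, translations normal to $\pa H$ are not symmetries, so the second variation in the normal coordinate does not vanish in the model case. We make it vanish by treating the parameter $t$ in \eqref{log} as an additional unknown. Second, for $t>0$ the model Gaussian is centered at depth $t$ inside the obstacle, whereas $K$ may have no point at that depth. We create such points by attaching the cylinder $K\times[0,\infty)$ to $M$.

Let $d=\dist(\cdot,K)$, and let $\widehat M$ be obtained by gluing $M$ and $K\times[0,\infty)\subset M\times\R$ along $K=K\times\{0\}$. By Reshetnyak's gluing theorem \cite[II.11.1]{BH}, $\widehat M$ is a CAT(0) space containing both pieces as convex subsets. We use the following facts about CAT(0) spaces \cite[II.1 and II.2]{BH}. Geodesics are unique, and the distance from a closed convex set is convex. If $r$ is the distance from a point $o$, then $r(\gamma(s))^2-s^2$ is convex along unit speed geodesics $\gamma$, and
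\begin{equation}\label{cosine}
\dist(x,y)^2\ge r(x)^2+r(y)^2-2\,r(x)\,r(y)\cos\angle_o(x,y)\,.
\end{equation}

For $o\in\widehat M$, let $r_o=\dist(\cdot,o)$. We define a {\it depth} $\tau\in\R$ and a map $X_o$ from $M$ to a Euclidean space as follows. If $o\in M$, then $\tau=-d(o)$ (with $\tau=0$ if $K=\emptyset$) and $X_o=\exp_o^{-1}$. If $o=(o',\tau)\in K\times(0,\infty)$, then for $x\in M$
\begin{equation}\label{r formula}
r_o(x)=\min_{y\in K}\Big\{\dist(x,y)+\sqrt{\dist(y,o')^2+\tau^2}\Big\}\,.
\end{equation}
The minimum is attained only at the point $y(x)$ where the geodesic from $o$ to $x$ first meets $M$, and $y(x)=x$ for $x\in K$. We set
\begin{equation}\label{X formula}
X_o(x)=\frac{r_o(x)}{r_o(y(x))}\,\big(\exp_{o'}^{-1}y(x),\,\tau\big)\in T_{o'}M\times\R\,.
\end{equation}
Functions on $M$ are regarded as functions on $\Si$ through the immersion. When $\rho\in\PP$ is fixed, we write $\av\psi=\int_\Si\psi\rho$.

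\begin{lemma}\label{lem pole}
For every $o\in\widehat M$, the map $X_o$ is $1$-Lipschitz, $|X_o|=r_o$, and
\begin{equation}\label{uncertainty}
I(\rho)+\av{r_o^2}\ge 2n+2\tau\,b(\rho)\qquad\forall\rho\in\PP\,.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: The map $X_o$.} The identity $|X_o|=r_o$ is clear. If $\tau>0$, geodesics from $o$ to points of $M$ begin with segments in $K\times[0,\infty)$, so the angles between them are Riemannian angles in $M\times\R$. Hence, for either kind of $o$, $\angle_o(x,y)$ is the angle between $X_o(x)$ and $X_o(y)$. Now \eqref{cosine} says that $X_o$ is $1$-Lipschitz.

\medskip

\noindent{\it Step 2: Pointwise bounds.} Let $h=r_o^2/2$, and let $D$ denote the gradient in $M$. We claim that $h\in C^{1,1}_{\rm loc}(M\setminus K)$, that
\begin{equation}\label{h gradient}
|Dh|=r_o\,,\qquad Dh\cdot Dd\ge\tau\qquad\mbox{on $M\setminus K$}
\end{equation}
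(the second bound if $K\neq\emptyset$), and that
\begin{equation}\label{h laplacian}
\Delta_\Si h\ge n+Dh\cdot\HH\qquad\mbox{a.e. on $\Si$}\,.
\end{equation}
If $o\in M$, then $h$ is smooth. If $\tau>0$ and $x\notin K$, then by \eqref{r formula} the function $\frac12(\dist(\cdot,y(x))+r_o(y(x)))^2$ touches $h$ from above at $x$. Since $\dist(x,y(x))\ge d(x)>0$, these functions are smooth near $x$, with locally uniform bounds. Thus $h$ is locally semiconcave on $M\setminus K$. Being convex, it is $C^{1,1}_{\rm loc}$ there. In both cases $Dh(x)=r_o(x)\,\xi$, where $\xi$ is the unit tangent at $x$ to the geodesic from $o$.

Along this geodesic, consider the convex function $d+\tau$ if $o\in M$, and the convex function $\dist(\cdot,K\times[\tau,\infty))$ if $\tau>0$. In both cases it vanishes at $o$ and equals $d+\tau$ on $M$. Its final slope is at least its mean slope, so $Dd\cdot\xi\ge(d(x)+\tau)/r_o(x)$. This proves \eqref{h gradient}.

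Finally, the uniform convexity of $h$ gives
\[
h(\exp_x\zeta)\ge h(x)+Dh(x)\cdot\zeta+\tfrac12|\zeta|^2\qquad\forall\zeta\in T_xM\,.
\]
The right-hand side defines a smooth function on $M$ whose Hessian at $x$ is the metric. Its Laplacian along $\Si$ at $x$ is therefore $n+Dh\cdot\HH$. This gives \eqref{h laplacian} wherever $h|_\Si$ is twice differentiable.

\medskip

\noindent{\it Step 3: Integration by parts.} Let $0\le f\in\Lip_c(\Si)$ and $\chi_\e=\min\{(d/\e-1)_+,1\}$, with $\chi_\e=1$ if $K=\emptyset$. Testing \eqref{h laplacian} with $f\chi_\e$, we find
\[
-\int_\Si\chi_\e\big(\n f\cdot\n h+f\,\HH\cdot Dh\big)\ge n\int_\Si f\chi_\e+\frac1\e\int_{\Si\cap\{\e<d<2\e\}}f\,\n d\cdot\n h\,.
\]
By (a) and (b), the component of $Dd$ normal to $\Si$ is $O(d)$ on the support of $f$. Hence $\n d\cdot\n h\ge\tau-O(\e)$ in the last integral, by \eqref{h gradient}. Since $|\n d|=1$ on $\pa\Si$, letting $\e\to0$ gives
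\[
-\int_\Si(\n f+f\,\HH)\cdot Dh\ge n\int_\Si f+\tau\int_{\pa\Si}f\,.
\]
By approximation we may take $f=\rho=w^2\in\PP$. The left-hand side is then at most
\[
\int_\Si|2\n w+w\HH|\,|w|\,r_o\le\frac{I(\rho)+\av{r_o^2}}2\,,
\]
and \eqref{uncertainty} follows.
\end{proof}

We next optimize \eqref{log} in $t$. To keep the resulting functional coercive, we truncate the model Gaussian at a level $L>0$. For $t<L$ let
\[
\ell(t)=\log\int_{\{t<z_1<L\}}e^{-|z|^2/2}\,dz\,,\qquad \beta(t)=-\ell'(t)=\frac{e^{-t^2/2}}{\int_t^Le^{-a^2/2}\,da}\,.
\]
Then $\beta>\max\{t,0\}$ and, whatever the value of $L$, $\beta'=\beta(\beta-t)$. So $\beta$ is an increasing diffeomorphism from $(-\infty,L)$ onto $(0,\infty)$. The function
\[
\Theta(b)=\sup_{t<L}\big\{tb+\ell(t)\big\}\,,\qquad b\ge0\,,
\]
is continuous, satisfies $\Theta(b)\le Lb+\frac n2\log2\pi$, and is smooth for $b>0$, with
\begin{equation}\label{theta}
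\Theta''(b)=\frac1{b\,(b-t)}>0\,,\qquad\mbox{where }t=\Theta'(b)=\beta^{-1}(b)\,.
\end{equation}
Fix a compact set $Q\subset\Si$, and let $\PP_Q$ be the set of $\rho\in\PP$ supported in $Q$. For $s>0$ and $\rho\in\PP_Q$, define
\[
\mathcal D(s,\rho)=\frac{s^2}2I(\rho)-\Ent(\rho)-n-n\log s-\Theta\big(s\,b(\rho)\big)\,.
\]
We want to show that $\mathcal D\ge0$. As $s\to0$ this reduces to the flat case, by the following lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{lem small}
For every $\e>0$ there is $s_\e>0$ such that $\mathcal D(s,\rho)\ge-\e$ for all $0<s\le s_\e$ and $\rho\in\PP_Q$.
\end{lemma}

The next proposition carries this information to every scale.

\begin{proposition}\label{prop mono}
If $\rho$ minimizes $\mathcal D(s,\cdot)$ on $\PP_Q$, then $\pa_s\mathcal D(s,\rho)\ge0$.
\end{proposition}

\begin{proof}
Our assumptions are invariant under scaling of the metric of $M$. Dividing the metric by $s^2$ and multiplying $\rho$ by $s^n$, we may assume that $s=1$. Write $I=I(\rho)$ and $b=b(\rho)$. If $b>0$, set
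\[
t=\Theta'(b)\,,\qquad k=b^2\,\Theta''(b)=\frac b{b-t}>0\,,\qquad\av\psi_\pa=\frac1b\int_{\pa\Si}\psi\rho\,.
\]
We have to prove that
\begin{equation}\label{goal}
I\ge n+tb\,,
\end{equation}
where the term $tb$ is omitted if $b=0$.

\medskip

\noindent{\it Step 1: The second variation.} Let $\psi$ be locally Lipschitz with $\av\psi=0$. Then $\rho_\e=\rho\,(1+\e\psi)\in\PP_Q$ for small $|\e|$. The coefficients of $\e^2$ in $I(\rho_\e)$, $\Ent(\rho_\e)$ and $\Theta(b(\rho_\e))$ are, respectively, $\av{|\n\psi|^2}$, $\frac12\av{\psi^2}$ and $\frac k2\av\psi_\pa^2$. By minimality, every locally Lipschitz $\psi$ therefore satisfies
\[
\av{\psi^2}-\av\psi^2+k\,\big(\av\psi-\av\psi_\pa\big)^2\le\av{|\n\psi|^2}\,,
\]
where the term with $k$ is absent if $b=0$. We sum this over the components of $X_o$ in an orthonormal basis containing a given unit vector $e$. Since $X_o$ is $1$-Lipschitz and $\dim\Si=n$, the squared gradients add up to at most $n$. Thus
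\begin{equation}\label{gap}
\av{r_o^2}\le n+|\av{X_o}|^2-k\,\big(\av{X_o\cdot e}-\av{X_o\cdot e}_\pa\big)^2\,.
\end{equation}
If $b=0$, choose $o\in M$ minimizing $\av{r_o^2}$. Then $\av{X_o}=0$, so $\av{r_o^2}\le n$, and \eqref{uncertainty} gives \eqref{goal}. From now on $b>0$.

\medskip

\noindent{\it Step 2: The case $t>0$.} Here $k>1$. Choose $o=(o',t)$, where $o'\in K$ minimizes $\av{r_o^2}$. A minimizer exists because $r_o\ge\dist(\cdot,o')$. Write $X_o=(X',\psi)$ according to \eqref{X formula}. We claim that $\av{X'}=0$.

Let $y\in K$, $\zeta=\exp_{o'}^{-1}y$, and $o_\e=(\exp_{o'}(\e\zeta),t)$, which lies in $K\times\{t\}$ for $0\le\e\le1$. Using $y(x)$ as a competitor in \eqref{r formula} for $r_{o_\e}(x)$, we get
\[
r_{o_\e}^2\le r_o^2-2\e\,X'\cdot\zeta+O(\e^2)\qquad\mbox{uniformly on $Q$}\,.
\]
Hence $\av{X'}\cdot\exp_{o'}^{-1}y\le0$ for every $y\in K$. Taking $y=y(x)$ gives $\av{X'}\cdot X'(x)\le0$ for every $x$, and integration against $\rho$ proves the claim.

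Since $\psi=t$ on $K$, we have $\av\psi_\pa=t$. With $\mu=\av\psi$, inequality \eqref{gap} becomes
\[
\av{r_o^2}\le n+\mu^2-k\,(\mu-t)^2\le n+\frac{k\,t^2}{k-1}=n+tb\,.
\]
Now \eqref{uncertainty}, with $\tau=t$, gives \eqref{goal}.

\medskip

\noindent{\it Step 3: The case $t\le0$.} Here $0<k\le1$. Choose $o\in M$ minimizing $\frac12\av{r_o^2}+b\,d(o)$. The gradient of the first term with respect to $o$ is $-\av{X_o}$. If $o$ is interior to $K$, then $\av{X_o}=0$ and $\tau=0$, so \eqref{gap} and \eqref{uncertainty} give $I\ge n\ge n+tb$.

Otherwise, let $e=Dd(o)$ if $o\notin K$, and let $e$ be the outer unit normal of $K$ if $o\in\pa K$. In the second case the derivative of $d$ at $o$ in a direction $\zeta$ is $(\zeta\cdot e)_+$. Minimality thus gives $\av{X_o}=\mu e$, where
\[
\mu=b\quad\mbox{if }o\notin K\,,\qquad 0\le\mu\le b\quad\mbox{if }o\in\pa K\,.
\]
By the convexity of $d$ and of $K$, we have $X_o\cdot e\le-d(o)=\tau\le0$ on $K$. So \eqref{gap} implies
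\[
\av{r_o^2}\le n+\mu^2-k\,(\mu-\tau)^2\le n+b^2-k\,(b-\tau)^2\,.
\]
For $o\in\pa K$, the last inequality uses $\tau=0$ and $k\le1$. By \eqref{uncertainty},
\[
I\ge n+b^2-2b\,(b-\tau)+k\,(b-\tau)^2\ge n+b^2-\frac{b^2}k=n+tb\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm log}]
We first show that $\mathcal D\ge0$. If not, there are $s_0>0$, $\rho_0\in\PP_Q$ and $\e>0$ with $\mathcal D(s_0,\rho_0)+\e s_0<-\e$. Consider the problem of minimizing $\mathcal D(s,\rho)+\e s$ on $(0,s_0]\times\PP_Q$. By Lemma \ref{lem small}, $s$ stays away from zero along a minimizing sequence. By Jensen's inequality and the local Sobolev and trace embeddings,
\[
\Ent(\rho)\le C\log(2+I(\rho))\,,\qquad b(\rho)\le C\,(1+I(\rho))^{1/2}\qquad\forall\rho\in\PP_Q\,.
\]
As $\Theta$ grows at most linearly, $\sqrt\rho$ is bounded in $H^1$ along the sequence. By the compactness of the subcritical embeddings, $\Ent$ and $b$ are continuous under weak $H^1$-convergence of $\sqrt\rho$, while $I$ is lower semicontinuous. Hence there is a minimizer $(s,\rho)$. Comparison with smaller values of $s$ gives $\pa_s\mathcal D(s,\rho)+\e\le0$, which contradicts Proposition \ref{prop mono}.

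Since $Q$ is arbitrary, for all $\rho\in\PP$, $s>0$ and $t'<L$ we have
\[
\Ent(\rho)+n+n\log s+\ell(t')+t's\,b(\rho)\le\frac{s^2}2I(\rho)\,.
\]
Taking $s=\lambda^{-1/2}$ and $t'=t/s$, and letting $L\to\infty$, we obtain \eqref{log}.
\end{proof}

\section{Study of $\Phi_\Si$}\label{sec phi}
Throughout this section we assume that
\begin{equation}\label{standing}
\mbox{either $p=2$,\quad or $p>2$ and $\HH=0$}\,.
\end{equation}
We set $c_p=\max_{a\ge0}(a-a^{p'})=(p-1)^{p-1}p^{-p}$. Logarithmic inequalities are known to imply Sobolev inequalities in great generality, with a loss in the constants \cite{BCLS}. To avoid this loss we use two superpositions, both of which are exact in the model case. The second is a one-dimensional transportation argument in an auxiliary variable. For other uses of an extra variable in sharp Sobolev and trace inequalities, see \cite{Ngu,BCFGG}.

\subsection{Logarithmic inequalities for $p\ge2$}

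\begin{proposition}\label{prop logp}
Assume \eqref{standing}. If $\rho\in\PP$, $\sqrt\rho$ is Lipschitz, $t\in\R$ and $\Lambda>0$, then
\begin{equation}\label{logp}
\Ent(\rho)+n+\log\int_{H_t}e^{-\Lambda|z|^{p'}}dz+t\,b(\rho)\le c_p\,\Lambda^{1-p}\int_{\{\rho>0\}}\big(|\n\log\rho|^p+|\HH|^2\big)\rho\,.
\end{equation}
\end{proposition}

\begin{proof}
For $p=2$ this is Theorem \ref{thm log}, so let $p>2$ and $\HH=0$. As $p'/2<1$, the function $a\mapsto e^{-\Lambda a^{p'/2}}$ is completely monotone. By Bernstein's theorem \cite{SSV}, there is a probability measure $\nu$ on $(0,\infty)$ with $e^{-\Lambda r^{p'}}=\int e^{-\lambda r^2/2}\,d\nu(\lambda)$ for $r\ge0$. Rounding $\lambda$ upwards on finer and finer dyadic grids, and discarding large $\lambda$, we see that $e^{-\Lambda r^{p'}}$ is an increasing limit of finite sums
\[
G(r)=\sum_{j=1}^Ja_j\,e^{-\lambda_jr^2/2}\,,\qquad a_j,\lambda_j>0\,.
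\]
Fix such a $G$ and set
\[
Z_j=\int_{H_t}e^{-\lambda_j|z|^2/2}dz\,,\qquad Z_G=\sum_ja_jZ_j\,,\qquad m_j=\frac{a_jZ_j}{Z_G}\,.
\]
By monotone convergence, it suffices to prove \eqref{logp} with $Z_G$ in place of the integral over $H_t$.

\medskip

\noindent{\it Step 1: A decomposition of $\rho$.} For $\omega$ in the simplex $\{\omega_j\ge0,\ \sum\omega_j=1\}$, the equation
\[
\sum_j\omega_j\,e^{-\lambda_j\varphi}=\rho
\]
defines a unique function $\varphi$ on $\{\rho>0\}$. By dominated convergence, the map
\[
\omega\mapsto\Big(\int_{\{\rho>0\}}\omega_j\,e^{-\lambda_j\varphi}\Big)_{j=1}^J
\]
is continuous from the simplex to itself. It sends each face into itself, so the linear homotopy to the identity preserves the boundary. Hence it has degree one and is onto. Choose $\omega$ with image $(m_j)_j$, and define
\[
\rho_j=\frac{\omega_j\,e^{-\lambda_j\varphi}}{m_j}\,,\qquad \pi_j=\frac{m_j\rho_j}\rho\,,\qquad\bar\lambda=\sum_j\pi_j\lambda_j\,,\qquad\xi=|\n\varphi|
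\]
on $\{\rho>0\}$, with $\rho_j=0$ elsewhere. Then $\sum\pi_j=1$, $\int_\Si\rho_j=1$, and
\[
|\n\log\rho_j|=\lambda_j\,\xi\,,\qquad|\n\log\rho|=\bar\lambda\,\xi\,.
\]
Moreover, $\sqrt{m_j\rho_j}$ is a function of $\sqrt\rho$ that vanishes at zero and has bounded derivative $\sqrt{\pi_j}\,\lambda_j/\bar\lambda$. Thus $\rho_j\in\PP$.

\medskip

\noindent{\it Step 2: Summation.} Apply \eqref{log} to $\rho_j$ with $\lambda=\lambda_j$, multiply by $m_j$, and sum. Since
\[
\sum_jm_j\big(\Ent(\rho_j)+\log Z_j\big)=\Ent(\rho)+\log Z_G+\int\rho\sum_j\pi_j\log\frac{\pi_j}{a_j}\,,
\]
we obtain
\begin{align*}
\Ent(\rho)+n+\log Z_G+t\,b(\rho)&\le\int\rho\,\Big(\frac{\bar\lambda\,\xi^2}2+\sum_j\pi_j\log\frac{a_j}{\pi_j}\Big)\\
&=\int\rho\,\Big(\bar\lambda\,\xi^2+\sum_j\pi_j\log\frac{a_j\,e^{-\lambda_j\xi^2/2}}{\pi_j}\Big)\,.
\end{align*}
By Jensen's inequality, the last sum is at most $\log G(\xi)\le-\Lambda\xi^{p'}$. We conclude by noting that
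\[
\bar\lambda\,\xi^2-\Lambda\,\xi^{p'}=|\n\log\rho|\,\xi-\Lambda\,\xi^{p'}\le c_p\,\Lambda^{1-p}|\n\log\rho|^p\,.\qedhere
\]
\end{proof}

\subsection{The trace-Sobolev inequalities}
Let now $p<n$, and set
\[
\mathcal E(u)=\int_\Si|\n u|^p+\frac{n-2}{4(n-1)}\int_\Si|\HH|^2u^2\,,\qquad \kappa=\frac{(n-1)(p-1)^{p-1}}{(n-p)^p}\,.
\]
By \eqref{standing}, the second term of $\mathcal E$ is present only when $p=2$.

\begin{theorem}\label{thm family}
Assume \eqref{standing} and $p<n$. Let $(\s,t)$ be admissible. If $u\in\Lip_c(\Si)$ and $\|u\|_{L^\pstar(\Si)}=\|U_\s\|_{L^\pstar(H_t)}$, then
\begin{equation}\label{family}
\kappa\,\mathcal E(u)-t\int_{\pa\Si}|u|^\psharp\ge\kappa\int_{H_t}|\n U_\s|^p-t\int_{\pa H_t}U_\s^\psharp\,.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $u\ge0$. Let $v=u^{-p/(n-p)}$ and $V=\s+|z|^{p'}$. All integrals involving $v$ are taken over $\{u>0\}$, which has finite volume. We have
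\begin{equation}\label{v identities}
u^\pstar=v^{-n}\,,\qquad u^\psharp=v^{1-n}\,,\qquad\kappa\,|\n u|^p=(n-1)\,c_p\,|\n v|^p\,v^{-n}\,,
\end{equation}
and the same identities link $U_\s$ and $V$. Since $(n-1)p'>n$, the integrals
\[
A=\int_{H_t}V^{1-n}\,,\qquad B=\int_{H_t}V^{-n}=\int_\Si v^{-n}
\]
are finite.

\medskip

\noindent{\it Step 1: The right-hand side of \eqref{family}.} We have $\int_{H_t}|z|^{p'}V^{-n}=A-\s B$ and $c_p|\n V|^p=(p'-1)|z|^{p'}$. Hence
\[
\kappa\int_{H_t}|\n U_\s|^p=(n-1)(p'-1)(A-\s B)\,.
\]
The divergence theorem, applied to $V^{1-n}z$, gives
\[
-t\int_{\pa H_t}V^{1-n}=nA-(n-1)\,p'\,(A-\s B)\,.
\]
So the right-hand side of \eqref{family} equals $A+(n-1)\,\s B$.

\medskip

\noindent{\it Step 2: A monotone map.} For $\lambda>0$ let
\[
Z(\lambda)=\int_\Si e^{-\lambda v}\,,\qquad Z_0(\lambda)=\int_{H_t}e^{-\lambda V}\,.
\]
The densities $\lambda^{n-1}Z$ and $\lambda^{n-1}Z_0$ are smooth and positive on $(0,\infty)$, and both have integral $\Gamma(n)B$. Thus the relation
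\begin{equation}\label{mu}
\int_0^\lambda a^{n-1}Z(a)\,da=\int_0^{\mu(\lambda)}a^{n-1}Z_0(a)\,da
\end{equation}
defines an increasing diffeomorphism $\mu$ of $(0,\infty)$, and
\begin{equation}\label{jacobian}
\lambda^{n-1}Z(\lambda)=\mu^{n-1}Z_0(\mu)\,\mu'\,.
\end{equation}
For $a\le1$ we have $Z(1)\le Z(a)\le C$ and $Z_0(a)\le Ca^{-n/p'}$. So \eqref{mu} gives $\lambda^n\le C\mu^{n/p}$ for small $\lambda$, and therefore
\begin{equation}\label{at zero}
\frac{\lambda^nZ(\lambda)}{\mu(\lambda)}\le C\lambda^{n-p}\to0\qquad\mbox{as }\lambda\to0\,.
\end{equation}

\medskip

\noindent{\it Step 3: Superposition.} Fix $\lambda$, and let $\rho=e^{-\lambda v}/Z(\lambda)$, extended by zero. Its square root is a Lipschitz function of $u$, and $\Ent(\rho)=\lambda Z'/Z-\log Z$. Set $s=\mu/\lambda$ and $\Lambda=\mu s^{-p'}$, so that
\[
\log\int_{H_{st}}e^{-\Lambda|z|^{p'}}dz=n\log s+\s\mu+\log Z_0(\mu)\,,\qquad\Lambda^{1-p}=\mu\,\lambda^{-p}\,.
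\]
Let $y=\lambda\mu'/\mu$. By \eqref{jacobian},
\[
n\log s+\log\frac{Z_0(\mu)}{Z(\lambda)}=-\log y\ge1-y\,.
\]
We apply \eqref{logp} with $st$ in place of $t$, and multiply by $\lambda^{n-1}Z/\mu$. This gives
\begin{align*}
&c_p\int_\Si\big(\lambda^{n-1}|\n v|^p+\lambda^{n-3}|\HH|^2\big)e^{-\lambda v}-t\int_{\pa\Si}\lambda^{n-2}e^{-\lambda v}\\
&\qquad\ge\frac{\lambda^{n-1}Z}\mu\Big(\frac{\lambda Z'}Z+n+\s\mu+1-y\Big)
=\Big(\frac{\lambda^nZ}\mu\Big)'+\lambda^{n-1}Z\,\Big(\s+\frac1\mu\Big)\,.
\end{align*}
Now integrate over $\lambda\in(\e,1/\e)$ and let $\e\to0$. By \eqref{at zero}, the contribution of the derivative has non-negative lower limit. By \eqref{jacobian}, the last term contributes
\[
\int_0^\infty(\s\mu^{n-1}+\mu^{n-2})\,Z_0(\mu)\,d\mu=\Gamma(n-1)\big((n-1)\,\s B+A\big)\,.
\]
On the left we use $\int_0^\infty\lambda^{j-1}e^{-\lambda v}d\lambda=\Gamma(j)v^{-j}$ and \eqref{v identities}. For $p=2$ we also use $c_2\Gamma(n-2)=\Gamma(n-1)\,\kappa\,\frac{n-2}{4(n-1)}$. The result is $\Gamma(n-1)$ times the left-hand side of \eqref{family}. By Step 1, the proof is complete.
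\end{proof}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm p2}]
{\it Step 1: The lower bound.} Let $u\in\Lip_c(\Si)$ satisfy $\|u\|_{L^\pstar(\Si)}=1$ and $\|u\|_{L^\psharp(\pa\Si)}=T$. We show that $\mathcal E(u)\ge\Phi(T)^p$. If $T>0$, choose $(\s,t)$ as in \eqref{MN}, and apply \eqref{family} to $\|U_\s\|_{L^\pstar(H_t)}\,u$. The two boundary terms coincide, and the claim follows. If $T=0$, take $\s=1$ and $t<0$. Then \eqref{family} gives
\[
\mathcal E(u)\ge\|\n U_1\|_{L^p(H_t)}^p\big/\|U_1\|_{L^\pstar(H_t)}^p\,.
\]
As $U_1$ is optimal in \eqref{sobolev}, the right-hand side tends to $S^p=\Phi(0)^p$ when $t\to-\infty$.

\medskip

\noindent{\it Step 2: The upper bound.} This is the blow-up argument of \cite[Corollary 1.3]{MN}. Concentration at an interior point gives $\Phi_\Si(0)\le S$. Let $T>0$ and $\pa\Si\ne\emptyset$, and let $w\in\Lip_c(\overline H)$ be a competitor for $\Phi(T)$. Choose a chart with values in $\overline H$, centered at a point of $\pa\Si$, in which the metric is Euclidean at the origin. In this chart set
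\[
u_{a,\e}(x)=w(ax_1/\e,\,x_2/\e,\dots,x_n/\e)\,,\qquad a\in[1/2,2]\,.
\]
The ratio $\|u_{a,\e}\|_{L^\psharp(\pa\Si)}/\|u_{a,\e}\|_{L^\pstar(\Si)}$ is continuous in $a$, and converges uniformly to $a^{1/\pstar}T$ as $\e\to0$. Hence, for small $\e$, it equals $T$ at some $a=a_\e$, and $a_\e\to1$. With this choice,
\[
\Phi_\Si(T)\le\lim_{\e\to0}\frac{\|\n u_{a_\e,\e}\|_{L^p(\Si)}}{\|u_{a_\e,\e}\|_{L^\pstar(\Si)}}=\|\n w\|_{L^p(H)}\,.
\]
Taking the infimum over $w$ gives $\Phi_\Si(T)\le\Phi(T)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem small}}\label{app}
\noindent{\it Step 1: The flat inequality.} Let $g(t)=\int_{H_t}e^{-|z|^2/2}dz$. Since $H_t$ is convex, the Bakry--\'Emery criterion \cite[Section 5.7]{BGL} shows that the Gaussian measure conditioned on $H_t$ satisfies the Gaussian logarithmic Sobolev inequality. That is, for every $\rho$ in the class $\PP$ of $\overline{H_t}$,
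\[
\Ent(\rho)+\frac12\int_{H_t}|z|^2\rho+\log g(t)\le\frac12\int_{H_t}|\n\log\rho+z|^2\rho\,.
\]
We expand the square and use $\int_{H_t}z\cdot\n\rho=-n-t\,b(\rho)$. After a translation and a dilation, we find that on $\overline H$
\begin{equation}\label{flat log}
\Ent(\rho)+n+n\log s+\log g(t)+ts\,b(\rho)\le\frac{s^2}2I(\rho)\qquad\forall s>0\,,\ t\in\R\,.
\end{equation}

\medskip

\noindent{\it Step 2: Densities supported in a chart.} Fix $\theta>1$. We cover $Q$ by finitely many charts, with values in $\overline H$, in which the metric is close to the Euclidean one. If $\rho\in\PP$ is supported in one of them, let $\tilde\rho=\rho\sqrt{\det g_{ij}}$ be the corresponding probability density on $\overline H$. If the charts are small enough, then
\[
\Ent(\rho)\le\Ent(\tilde\rho)+\log\theta\,,\qquad\theta^{-1}b(\rho)\le b(\tilde\rho)\le\theta\,b(\rho)\,,\qquad I(\tilde\rho)\le\theta^2I(\rho)+C_\theta\,,
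\]
where the quantities attached to $\tilde\rho$ are Euclidean. Given $t<L$, apply \eqref{flat log} to $\tilde\rho$, with $s/\theta$ in place of $s$ and $t'=\max\{t,\theta^2t\}$ in place of $t$. For either sign of $t$ we have $t'(s/\theta)\,b(\tilde\rho)\ge ts\,b(\rho)$. Also, $\ell(t)\le\log g(t)$. Taking the supremum over $t<L$, we get
\begin{equation}\label{chart}
\Ent(\rho)+n+n\log s+\Theta\big(s\,b(\rho)\big)\le\frac{s^2}2I(\rho)+C_\theta\,s^2+\delta(\theta)\,,
\end{equation}
where
\[
\delta(\theta)=(n+1)\log\theta+\max_{0\le t\le L}\log\frac{g(t)}{g(\theta^2t)}\to0\qquad\mbox{as }\theta\to1\,.
\]

\medskip

\noindent{\it Step 3: Partition of unity.} Choose smooth functions $\chi_j$, compactly supported in the charts, with $\sum\chi_j^2=1$ near $Q$. For $\rho\in\PP_Q$, let $m_j=\int_\Si\chi_j^2\rho$ and $\rho_j=\chi_j^2\rho/m_j$, omitting the indices with $m_j=0$. Then $\rho=\sum m_j\rho_j$, and
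\[
\sum_jm_j\,I(\rho_j)=I(\rho)+4\int_\Si\rho\sum_j|\n\chi_j|^2\le I(\rho)+C_\theta\,.
\]
The left-hand side of \eqref{chart} is convex in $\rho$. Averaging \eqref{chart} over the $\rho_j$ with weights $m_j$ therefore gives
\[
\mathcal D(s,\rho)\ge-C_\theta\,s^2-\delta(\theta)\qquad\forall s>0\,,\ \rho\in\PP_Q\,.
\]
We choose first $\theta$ close to $1$, and then $s_\e$ small. \qed

\end{document}
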